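\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\newcommand{\ssc}{\mathrm{sc}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\newcommand{\para}[1]{\par\medskip\refstepcounter{subsubsection}%
  \textbf{\thesubsubsection}\ \emph{#1}. --- }

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
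\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{exa}{Example}

\title{Commuting pairs in reductive groups\\ of arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Richardson proved in 1979 that, in characteristic zero, the variety of commuting
pairs in a simply connected semisimple group is irreducible. We prove that this
holds in every characteristic, although the analogue for reductive Lie algebras
fails at small primes. More generally, for any reductive group, connected or not,
we show that each connected component of the commuting variety is irreducible,
and we parametrize the components by means of the algebraic fundamental group. We
also show that a mod $p$ representation of the fundamental group of a closed
aspherical surface, with values in a connected reductive group, always lifts to
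characteristic zero.
\end{abstract}

\tableofcontents

\section{Main statements}

Let $k$ be an algebraically closed field of characteristic $p\geq 0$, and let $G$
be a linear algebraic group over $k$ whose identity component is reductive. The
\emph{commuting variety} of $G$ is
\[
\cC(G):=\{(x,y)\in G\times G,\ xy=yx\}=\Hom(\Z^2,G),
\]
with its reduced structure. Our aim is to determine its irreducible components.

For $G=\GL_n$, irreducibility goes back to Motzkin and Taussky \cite{MT} and
Gerstenhaber \cite{Ge}. When $p=0$, Richardson \cite{Ri} proved that $\cC(G)$ is
irreducible for $G$ semisimple and simply connected, and that the commuting
variety of a reductive Lie algebra is irreducible. Levy \cite{Le} extended the
latter result to good characteristic, under the standard hypotheses on $G$; in
that range one can pass between the group and its Lie algebra. Recently,
Sempliner and Yang \cite{SY} proved that the commuting scheme of a connected
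reductive group is normal and Cohen--Macaulay when $p=0$, and when $p>0$ under
restrictions on $p$. In those cases, its connected components are therefore
irreducible.

Bad primes behave differently. There is no Springer isomorphism, a regular
unipotent element lies outside the identity component of its centralizer
\cite{Sp}, and the statement for Lie algebras is false. Indeed, Goddard and
Goodwin \cite{GG} point out that the commuting variety of
$\mathrm{Lie}(\mathrm{SO}_5)$ is reducible for $p=2$, and they ask what happens in
general at the primes excluded by Levy's theorem. See \cite{Ro} and \cite{FGS} for
recent work on classical Lie algebras in characteristic $2$. As far as we know,
the validity of Richardson's theorem for the groups themselves has remained open
at bad primes.

We show here that it holds for all $p$, and we find the components of $\cC(G)$ for
all $G$. The proof uses the finiteness of the number of unipotent classes, but not
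their classification. Our results are topological: unlike \cite{SY}, they say
nothing about singularities or about reducedness of the commuting scheme.

\subsection{Connected groups}

\para{The components}\label{main}
Assume that $G$ is connected. Let $R$ be its radical, let $G_\ssc$ be the simply
connected cover of its derived group, and let $j:G_\ssc\to G$ be the natural map.
We put
\[
\mu_G:=\ker\big(G_\ssc(k)\to G(k)\big).
\]
This finite central subgroup is isomorphic to the prime-to-$p$ torsion subgroup
(the whole torsion subgroup if $p=0$) of $\pi_1(G)$, the quotient of the
cocharacter lattice by the coroot lattice. Given $(x,y)\in\cC(G)$, choose
$x',y'\in G_\ssc$ such that $x\in j(x')R$ and $y\in j(y')R$. The commutator
$x'y'x'^{-1}y'^{-1}$ lies in $\mu_G$ and is independent of these choices. For
$z\in\mu_G$, we denote by $\cC(G)_z$ the set of pairs for which it equals $z$, and
by $d(z)$ the number of fundamental weights of $G_\ssc$ that are trivial on $z$.

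\begin{thm}
The sets $\cC(G)_z$, for $z\in\mu_G$, are both the connected components and the
irreducible components of $\cC(G)$. We have
\[
\dim\cC(G)_z=\dim G+\dim R+d(z),
\]
and $\cC(G)_1$ is the closure of the set of pairs contained in a common maximal
torus. In particular $\cC(G)$ is irreducible if and only if $\mu_G=\{1\}$. This is
the case, for every $p$, when the derived group of $G$ is simply connected.
\end{thm}

The theorem is an algebraic counterpart of the classification of almost commuting
pairs in compact Lie groups, for which see \cite{BFM}. For complex groups and
surfaces of higher genus, the corresponding result is due to Li \cite{Li}.

\para{Examples}
i) If $G$ has type $E_8$, then $\cC(G)$ is irreducible of dimension $256$,
including for $p=2$, $3$ and $5$.

ii) If $G$ is adjoint of type $E_7$, then $\cC(G)$ has two components, of
dimensions $140$ and $137$, when $p\neq 2$. It is irreducible when $p=2$.

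iii) If $G=\mathrm{PGL}_n$, there is one component for each $n$-th root of unity
in $k$. A root of order $e$ gives a component of dimension $n^2+n/e-2$.

\para{Abelian subgroups with two generators}\label{coro}
Irreducibility lets us transfer properties of pairs in a torus to all commuting
pairs. For the standard representation of $\GL_n$, point ii) below is
Gerstenhaber's bound \cite{Ge}.

\begin{cor}
Let $G$ be connected reductive of rank $r$ with $\mu_G=\{1\}$, let $T$ be a
maximal torus, and let $x,y\in G$ commute.
\begin{enumerate}
\item[i)] There is a closed commutative subgroup of dimension $r$ that contains
  $x$ and $y$.
\item[ii)] Let $V$ be a finite dimensional rational representation of $G$. The
  dimension of the subalgebra of $\mathrm{End}(V)$ generated by $x$ and $y$ is at
  most the number of distinct weights of $V$, and
  $\dim(V^x\cap V^y)\geq\dim V^T$.
\item[iii)] If $G$, $x$ and $y$ are defined over $\F_q$, the centralizer of
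  $\{x,y\}$ in $G(\F_q)$ has at least $(q-1)^r$ elements.
\end{enumerate}
\end{cor}

\para{A twisted equation}\label{twisted}
Our induction requires a more general equation. Let $H$ be semisimple and simply
connected, let $\theta$ be an automorphism of $H$ and let $z$ be a central element
of $H$. We put
\[
X(H,\theta,z):=\{(x,y)\in H\times H,\ y\,\theta(x)\,y^{-1}=zx\}.
\]
The outer class of $\theta$ permutes the fundamental weights of $H$. We let
$d(\theta,z)$ be the number of orbits $\Omega$ of this permutation such that
$\prod_{\omega\in\Omega}\omega(z)=1$.

\begin{thm}
The variety $X(H,\theta,z)$ is irreducible of dimension $\dim H+d(\theta,z)$, and
the pairs $(x,y)$ with $x$ regular semisimple are dense in it.
\end{thm}

\para{On the proofs}
Let $(x,y)$ be a solution and let $s$ be the semisimple part of $x$. As in
\cite{Ri}, we argue by induction through the centralizer of $s$. Here $y$ need not
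lie in this centralizer, so we absorb it into the automorphism. The same device
serves in \cite[\S 2.1]{Dat} and \cite{DHKM} to express the extensions of an
inertial parameter as cocycles with values in its centralizer.

It then remains to exclude a component on which $x$ is unipotent up to the center.
Such a component has dimension at most $n=\dim H$. But our variety is cut out by
$n$ equations in a smooth variety of dimension $2n$. So it would be a complete
intersection at a general point of this component, and the component would be
forced to lift to characteristic zero. There we show that one of the $n$ equations
is redundant, which gives a contradiction.

The count of equations is the one that proves flatness for the equation
$yxy^{-1}=x^q$ in \cite{DHKM}. For $q=1$ the scheme has excess dimension, and we
apply the count only along the hypothetical component. Roman and Guralnick
\cite{RG} also compare commuting varieties in characteristics $0$ and $p$; they
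specialize components, for Lie algebras and good $p$.

\subsection{Disconnected groups}

\para{The components in general}\label{disc}
We now allow $G$ to be disconnected, and $p$ may divide the order of $\pi_0(G)$.
For $\alpha,\beta\in\pi_0(G)$, let $\cC(G)_{\alpha,\beta}$ be the open and closed
subset of $\cC(G)$ where $x\in\alpha$ and $y\in\beta$. The group $\pi_0(G)$ acts
on $\pi_1(G^\circ)$, and we denote by $\pi_1(G^\circ)_{\alpha,\beta}$ the group of
coinvariants under $\alpha$ and $\beta$.

\begin{thm}
Every connected component of $\cC(G)$ is irreducible. The choice of a point of
$\cC(G)_{\alpha,\beta}$, if there is one, determines a bijection
\[
\pi_0\big(\cC(G)_{\alpha,\beta}\big)\simeq
\Tor_1^{\Z}\big(\pi_1(G^\circ)_{\alpha,\beta},\,k^\times\big).
\]
\end{thm}

The right hand side is isomorphic to the prime-to-$p$ torsion subgroup of
$\pi_1(G^\circ)_{\alpha,\beta}$.

\begin{exa}
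Let $G=\mathrm{O}_{2n}$ with $n\geq 2$. Both $\pi_0(G)$ and $\pi_1(G^\circ)$ have
order $2$, and the four sets $\cC(G)_{\alpha,\beta}$ are non-empty. So $\cC(G)$
has $8$ irreducible components if $p\neq2$, and $4$ if $p=2$.
\end{exa}

\subsection{Lifting to characteristic zero}

\para{Surface groups}\label{lift}
Suppose that $p>0$. Let $\cO$ be the ring of Witt vectors of $k$, and let $\Ob$ be
its integral closure in an algebraic closure of $\cO[1/p]$. This is a valuation
ring with residue field $k$.

\begin{thm}
Let $\cG$ be a split connected reductive group scheme over $\Z$, and let $\Pi$ be
the fundamental group of a closed connected surface other than the real projective
plane. Then every homomorphism $\Pi\to\cG(k)$ lifts to a homomorphism
$\Pi\to\cG(\Ob)$. Consequently, every irreducible component of the scheme
$\Hom(\Pi,\cG)$ dominates $\mathrm{Spec}\,\Z$.
\end{thm}

The substantial cases are the torus and the Klein bottle. In negative Euler
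characteristic the representation scheme has the expected dimension, and the
theorem follows quickly from the character estimates of Liebeck and Shalev
\cite{LS1}, \cite{LS2}. For $\GL_n$ and orientable surfaces, Conti, Demarche and
Florence \cite{CDF} obtain lifts from $\F_p$ to $\Z/p^2$, and to all $\Z/p^i$ for
unipotent representations. We have no such control on ramification.

Combining this with Theorem \ref{main}, we see that $\Hom(\Z^2,\cG)$ is an
irreducible scheme whenever the derived group of $\cG$ is simply connected, and
that its geometric fibers are then irreducible of constant dimension.

\begin{rem}
The projective plane has to be excluded, since an involution of $\SL_2(\F_2)$ does
not lift to an involution of $\SL_2(\Ob)$. Connectedness of $\cG$ is needed too.
Indeed, consider a central extension of $(\Z/2)^2$ by $\mathbb{G}_m$ in which lifts
of the two generators have commutator $-1$. These lifts commute in characteristic
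$2$, but never in characteristic $0$.
\end{rem}

\section{Details and proofs}

\emph{Notation.} Varieties and algebraic groups over $k$ are reduced and are
identified with their sets of $k$-points. This applies in particular to centers,
kernels and centralizers. Irreducible spaces are non-empty. Automorphisms are
automorphisms of algebraic groups, and $\Int(g)$ is conjugation by $g$. We write
$x=x_sx_u$ for the Jordan decomposition.

Let $H$ be connected reductive. The map $j:H_\ssc\to H$ is a bijection on
unipotent elements. Every automorphism of $H$ lifts uniquely to $H_\ssc$, and we
denote the lift by the same letter. We will use the following results, which hold
in every characteristic.
\begin{enumerate}
\item[(A)] The group $C_H(x_s)^\circ$ is reductive and contains $x_s$ and $x_u$.
  Its roots with respect to a maximal torus containing $x_s$ are the roots of $H$
  that are trivial on $x_s$ \cite[11.12, 13.19, 13.20]{Bo}. If $H$ is semisimple
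  and simply connected, then $C_H(x_s)$ is connected \cite[8.1]{St2}.
\item[(B)] Let $H$ be semisimple and simply connected, with maximal torus $T$,
  Weyl group $W$ and fundamental weights $\omega_1,\dots,\omega_r$. Let
  $\chi=(\chi_i):H\to\mathbb{A}^r$ be given by the characters of the simple
  modules of highest weights $\omega_i$. Then $\chi$ induces an isomorphism
  $T/W\simeq\mathbb{A}^r$, and two semisimple elements with the same image are
  conjugate \cite[\S 6]{St1}.
\item[(C)] Every automorphism of $H$ stabilizes a Borel subgroup \cite[7.2]{St2}.
\item[(D)] There are finitely many unipotent classes in $H$ \cite{Lu}.
\end{enumerate}
An element $x$ is \emph{regular semisimple} if $C_H(x_s)^\circ$ is a torus, which
forces $x=x_s$ by (A). Equivalently, the algebraic multiplicity of the eigenvalue
$1$ of $\Ad(x)$ takes its least possible value, the rank of $H$. This is an open
condition.

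\subsection{Reduction to unipotent elements}

In this subsection and the next one, $H$ is semisimple and simply connected of
dimension $n$, and $X=X(H,\theta,z)$. We denote by $X^\rs\subset X$ the open subset
where $x$ is regular semisimple, and by $X^\un\subset X$ the closed subset where
$x_s$ is central. For $g\in H$, the map $(x,y)\mapsto(x,yg)$ is an isomorphism
\begin{equation}\label{inner}
X(H,\Int(g)\circ\theta,z)\simeq X(H,\theta,z)
\end{equation}
that respects these two subsets. So we may always assume that $\theta$ preserves a
given pinning.

\para{The regular semisimple locus}\label{rs}
We start with the part of $X$ that is controlled by the adjoint quotient.

\begin{lem}
The variety $X$ is non-empty. The subset $X^\rs$ is either empty, or irreducible
of dimension $n+d(\theta,z)$.
\end{lem}

\begin{proof}
We may assume that $\theta$ preserves a pinning with maximal torus $T$. There is a
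permutation $i\mapsto i'$ such that $\chi_i\circ\theta=\chi_{i'}$, and we have
$\chi_i(zx)=\omega_i(z)\chi_i(x)$. Hence $\chi(\theta(x))=\chi(zx)$ if and only if
$\chi(x)$ belongs to
\[
E:=\{v\in\mathbb{A}^r,\ v_{i'}=\omega_i(z)v_i \text{ for all } i\}.
\]
This is a linear subspace of dimension $d(\theta,z)$. By (B), the map
$T\cap\chi^{-1}(E)\to E$ is finite and surjective, so some irreducible component
$T_0$ of its source maps onto $E$. Again by (B), $T_0$ is covered by the closed
sets $\{t,\ w(\theta(t))=zt\}$ for $w\in W$. It is thus contained in one of them.
Let $\dot w\in N_H(T)$ represent the corresponding $w$. We get a morphism
\[
f:H\times T_0\times T\longrightarrow X,\qquad
(g,t,t')\longmapsto\big(gtg^{-1},\ g\,t'\dot w\,\theta(g)^{-1}\big),
\]
and in particular $X$ is non-empty.

Let $T_0^\rs$ be the open set of regular elements of $T_0$, and let
$(x,y)\in X^\rs$. Since $\chi(x)\in E$, we can write $x=gtg^{-1}$ with
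$t\in T_0^\rs$. Then $g^{-1}y\,\theta(g)\dot w^{-1}$ centralizes $zt$, so it lies in
$T$ by (A). Therefore $X^\rs=f(H\times T_0^\rs\times T)$, which is empty or
irreducible. In the second case, the map $(x,y)\mapsto\chi(x)$ from $X^\rs$ to $E$
is dominant. In a non-empty fiber, $x$ runs over a class of dimension $n-r$, and
for each $x$ the element $y$ runs over a coset of a torus of dimension $r$. The
dimension formula follows.
\end{proof}

\para{Passing to a centralizer}\label{red}
Fix $(x,y)\in X$, and put
\[
s:=x_s,\qquad M:=C_H(s),\qquad \tau:=\Int(y)\circ\theta .
\]
We have $\tau(x)=zx$. By uniqueness of the Jordan decomposition, $\tau(s)=zs$ and
$\tau(x_u)=x_u$. So $\tau$ preserves the connected reductive group $M$, and it
fixes the unipotent element $u\in M_\ssc$ such that $j(u)=x_u$. Consider the
morphism
\[
\xi:X(M_\ssc,\tau,1)\longrightarrow X,\qquad
(v,h)\longmapsto\big(s\,j(v),\ j(h)\,y\big).
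\]
It is well defined because
$j(h)\,\tau(s\,j(v))\,j(h)^{-1}=zs\,j(h\tau(v)h^{-1})=zs\,j(v)$, and it takes
$(u,1)$ to $(x,y)$.

\begin{lem}
If Theorem \ref{twisted} holds for $X(M_\ssc,\tau,1)$, then $(x,y)$ lies in the
closure of $X^\rs$.
\end{lem}

\begin{proof}
Let $\mathfrak h$ and $\mathfrak m$ be the Lie algebras of $H$ and $M$. The set of
$(v,h)$ such that $\Ad(s\,j(v))$ has no eigenvalue $1$ on
$\mathfrak h/\mathfrak m$ is open in $X(M_\ssc,\tau,1)$, and it contains $(1,1)$.
By assumption it contains a pair $(v,h)$ with $v$ regular semisimple in $M_\ssc$.
Then $j(v)$ is regular semisimple in $M$. Since $s$ acts trivially on
$\mathfrak m$, the multiplicity of the eigenvalue $1$ of $\Ad(s\,j(v))$ on
$\mathfrak h$ is the rank of $M$, which is the rank of $H$. So the image of $\xi$
meets the open set $X^\rs$. Being irreducible, it lies in the closure of $X^\rs$.
\end{proof}

\para{The remaining locus}\label{small}
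The group $M$ above is smaller than $H$ unless $(x,y)\in X^\un$. The next lemma
bounds the dimension of $X^\un$. We include a sign for later use.

\begin{lem}
Let $\epsilon=\pm1$. The variety of pairs $(x,y)\in H\times H$ such that
$y\theta(x)y^{-1}=zx^\epsilon$ and $x_s$ is central has dimension at most $n$.
\end{lem}

\begin{proof}
The center of $H$ is finite, so by (D) the element $x$ runs over finitely many
conjugacy classes. For a given $x$, the set of possible $y$ is empty or a coset of
$C_H(x)$.
\end{proof}

\subsection{Counting equations}

\para{A redundant equation in characteristic zero}\label{zero}
When $\theta$ is inner, the following lemma is a consequence of \cite{Ri}. We give
a direct proof that works for any $\theta$.

\begin{lem}
Suppose that $p=0$, $z=1$ and $H\neq\{1\}$. Then $X^\un$ contains no non-empty
open subset of $X$.
\end{lem}

\begin{proof}
Let $U\subset X^\un$ be a non-empty open subset of $X$, and pick $(x,y)\in U$.

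We first arrange that $x$ is not central. The automorphism
$\tau=\Int(y)\circ\theta$ stabilizes a Borel subgroup $B$, by (C). It acts on the
torus $B/R_u(B)$ by permuting the simple coroots, so it fixes their sum. Hence
$d\tau$ has the eigenvalue $1$ on a subquotient of $\mathfrak h$, and therefore on
$\mathfrak h$. As $p=0$, the group $F:=(H^\tau)^\circ$ has positive dimension. The
irreducible subset $xF\times\{y\}$ of $X$ meets $U$, so it meets $U$ in infinitely
many points. Since the center of $H$ is finite, we may thus assume that $x=cu$
with $c$ central and $u\neq1$ unipotent.

Now consider the function $f(g):=\tr\Ad(g)$. It is invariant under all
automorphisms of $H$, and we claim that $df$ does not vanish at $x$. By the
Jacobson--Morozov theorem, there is a homomorphism $\varphi:\SL_2\to H$ that takes
$u_0=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ to $u$. The
character of the $e$-th symmetric power of the standard representation of $\SL_2$
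is a polynomial $P_e$ in the trace, with $P_e'(2)=e(e+1)(e+2)/6$. As
$\Ad\circ\varphi$ is non-trivial, we get $f(c\,\varphi(g))=P(\tr g)$ for a
polynomial $P$ such that $P'(2)$ is a positive integer. The matrix
$u_0\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$ has trace $2+t$,
and the claim follows by differentiating at $t=0$.

The hypersurface $D:=\{(g,g')\in H\times H,\ f(g)=f(g')\}$ is therefore smooth of
dimension $2n-1$ at $(x,x)$. The diagonal is smooth of dimension $n$, so near
$(x,x)$ it is defined in $D$ by $n-1$ equations. But $X$ is the inverse image of
the diagonal under the morphism
\[
H\times H\longrightarrow D,\qquad (g,h)\longmapsto\big(g,\ h\theta(g)h^{-1}\big).
\]
Hence $X$ has dimension at least $n+1$ at $(x,y)$. This is a contradiction, since
$\dim U\leq n$ by Lemma \ref{small}.
\end{proof}

\para{Points of expected dimension}\label{flat}
Suppose that $p>0$, and let $\cO$ and $\Ob$ be as in \ref{lift}. We say that a
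$k$-point of an $\cO$-scheme \emph{lifts} if it is the reduction of an
$\Ob$-point. Let $\cH$ be the Chevalley group scheme over $\cO$ with special fiber
$H$. We recall two standard facts, with their proofs.

\begin{lem}
Let $\cX$ be an $\cO$-scheme of finite type and let $\eta\in\cX(k)$.
\begin{enumerate}
\item[i)] The point $\eta$ lifts if and only if it lies in the closure of the
  generic fiber of $\cX$.
\item[ii)] Suppose that $\cX$ is the inverse image of a section of $\cH$ under an
  $\cO$-morphism $\cH^m\to\cH$, and that $\cX_k$ has dimension at most $(m-1)n$ at
  $\eta$. Then $\eta$ lifts, and the generic fiber of $\cX$ has an irreducible
  component of dimension at most $(m-1)n$.
\end{enumerate}
\end{lem}

\begin{proof}
i) The condition is clearly necessary. If it holds, we may replace $\cX$ by an
integral closed subscheme through $\eta$ that dominates $\mathrm{Spec}\,\cO$. Let
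$\Lambda$ be the local ring at $\eta$, and complete $p$ to a system of parameters
$(p,t_1,\dots,t_e)$. A minimal prime $\mathfrak q$ over $(t_1,\dots,t_e)$ is not
maximal, so it does not contain $p$. The domain $\Lambda/\mathfrak q$ is
$p$-adically separated, and finite over $k$ modulo $p$. It is thus finite over
$\cO$, and it embeds in $\Ob$.

ii) The local ring of $\cH^m$ at $\eta$ is regular of dimension $mn+1$. Since
$\cH$ is smooth, the ideal of $\cX$ in this ring is generated by $n$ elements
$f_1,\dots,f_n$. By assumption, $(f_1,\dots,f_n,p)$ is part of a system of
parameters, hence is a regular sequence. So $p$ is not a zero divisor in the local
ring of $\cX$ at $\eta$, and $\eta$ lies in the closure of the generic fiber.
Finally, the set of points of $\cX$ at which the fiber has dimension at most
$(m-1)n$ is open, by Chevalley's theorem \cite[13.1.3]{EGA}. It contains $\eta$,
so it meets the generic fiber.
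\end{proof}

\para{Proof of Theorem \ref{twisted}}
We treat all fields of characteristic $0$ first, and then those of characteristic
$p>0$. In each case we argue by induction on $n$, the case $n=0$ being trivial.
Let $U$ be the complement in $X$ of the closure of $X^\rs$. By Lemma \ref{rs}, it
suffices to show that $U$ is empty. By Lemma \ref{red} and the induction
hypothesis, we have $U\subset X^\un$.

Suppose that $U$ contains a point $(x,y)$. Then $s=x_s$ is central and
$\theta(s)=zs$. So $(g,h)\mapsto(sg,h)$ is an isomorphism
$X(H,\theta,1)\simeq X(H,\theta,z)$, which respects $X^\rs$ and $X^\un$. We may
therefore assume that $z=1$. If $p=0$, this contradicts Lemma \ref{zero}.

If $p>0$, we use (\ref{inner}) to assume that $\theta$ preserves the standard
pinning. It is then induced by a pinned automorphism of $\cH$. Let
$\cX\subset\cH^2$ be the closed subscheme defined by $y\theta(x)y^{-1}x^{-1}=1$.
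The variety underlying $\cX_k$ is $X$, and it has dimension at most $n$ at the
points of $U$, by Lemma \ref{small}. By Lemma \ref{flat} ii), the generic fiber of
$\cX$ has a component of dimension at most $n$. But by the case of characteristic
$0$, this fiber is geometrically irreducible of dimension $n+d(\theta,1)$. Here
$d(\theta,1)$ is the number of orbits of $\theta$ on the fundamental weights, which
is at least $1$. This contradiction ends the proof. \hfill$\Box$

\subsection{Products and isogenies}

Let $\Gamma$ be a free abelian group with basis $(a,b)$, acting on a connected
reductive group $H$. For $x,y\in H$ we put
\[
\partial(x,y):=x\,a(y)\,b(x)^{-1}y^{-1}.
\]
This is the commutator of $xa$ and $yb$ in $H\rtimes\Gamma$. For $c$ central in
$H$, we put
\[
Y_c=Y_c(H;a,b):=\{(x,y)\in H\times H,\ \partial(x,y)=c\}.
\]

\para{Simply connected groups}\label{sc}
We first extend Theorem \ref{twisted} to two commuting automorphisms.

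\begin{prop}
If $H$ is semisimple and simply connected, then $Y_c$ is irreducible for every
central element $c$.
\end{prop}

\begin{proof}
View $Y_c$ as the set of pairs $(\tilde a,\tilde b)\in Ha\times Hb$ with commutator
$c$. The maps $(\tilde a,\tilde b)\mapsto(\tilde b,\tilde a)$ and
$(\tilde a,\tilde b)\mapsto(\tilde a,\tilde b\tilde a)$ identify it with
$Y_{c^{-1}}(H;b,a)$ and $Y_c(H;a,ab)$ respectively. So the statement does not
depend on the basis of $\Gamma$. We argue by induction on the number of simple
factors of $H$.

Suppose that $H$ is almost simple. Its outer automorphism group embeds in
$\mathfrak S_3$, so the image of $\Gamma$ in it is cyclic. We can thus choose the
basis so that $a$ acts as $\Int(g)$ for some $g\in H$. Since $a$ and $b$ commute,
we have $b(g)=\zeta g$ with $\zeta$ central. Putting $x'=xg$, we find
$\partial(x,y)=\zeta\,x'y\,b(x')^{-1}y^{-1}$. Hence
$Y_c\simeq X(H,b,\zeta c^{-1})$, and Theorem \ref{twisted} applies.

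If $\Gamma$ has several orbits on the set of simple factors, then $Y_c$ is a
product of varieties to which the induction hypothesis applies.

In the remaining case we use an explicit form of Shapiro's lemma. The stabilizer
of a simple factor is contained in a subgroup of $\Gamma$ of prime index $\ell$,
and we choose the basis so that this subgroup is generated by $a':=a^\ell$ and $b$.
Then $H=\prod_{i=0}^{\ell-1}a^i(H_0)$ for a factor $H_0$ that is stable under $a'$
and $b$. Identify $H$ with $H_0^\ell$ accordingly, so that $b$ acts diagonally and
$a(h_0,\dots,h_{\ell-1})=(a'(h_{\ell-1}),h_0,\dots,h_{\ell-2})$. The equation
$\partial(x,y)=c$ becomes
\[
x_0\,a'(y_{\ell-1})=c_0\,y_0\,b(x_0),\qquad
y_i=c_i^{-1}x_i\,y_{i-1}\,b(x_i)^{-1}\quad(1\leq i\leq\ell-1).
\]
The equations on the right express $y_1,\dots,y_{\ell-1}$ in terms of $x$ and
$y_0$. After substitution, the one on the left reads
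$x'a'(y_0)=c'y_0\,b(x')$, where
\[
x':=x_0\,a'(x_{\ell-1}\cdots x_1),\qquad c':=c_0\,a'(c_1\cdots c_{\ell-1}).
\]
Therefore $Y_c(H;a,b)\simeq Y_{c'}(H_0;a',b)\times H_0^{\ell-1}$, and we conclude
by induction.
\end{proof}

\para{Proof of Theorem \ref{disc}}\label{proofdisc}
Put $H=G^\circ$ and fix a point $(x_0,y_0)$ of $\cC(G)_{\alpha,\beta}$. Let $a$ and
$b$ act on $H$ as $\Int(x_0)$ and $\Int(y_0)$. Then $(x,y)\mapsto(xx_0,yy_0)$ is an
isomorphism from $Y:=Y_1(H;a,b)$ to $\cC(G)_{\alpha,\beta}$.

The group $\Gamma$ acts on $H_\ssc$ and on the radical $R$ of $H$. It preserves
the finite central subgroup $\nu:=j^{-1}(R)$ of $H_\ssc$. The homomorphism
$H_\ssc\times R\to H$ is finite and surjective, with kernel
$\{(c,j(c)^{-1}),\ c\in\nu\}$. The inverse image of $Y$ under the square of this
homomorphism is
\[
\widetilde Y=\{(x,y,\rho,\rho')\in H_\ssc^2\times R^2,\
j(\partial(x,y))\,\partial(\rho,\rho')=1\}.
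\]
Since $\partial$ is a homomorphism on commutative groups, the set
\[
A:=\{(c,\rho,\rho')\in\nu\times R^2,\ j(c)\,\partial(\rho,\rho')=1\}
\]
is a closed subgroup of $\nu\times R^2$, and $A^\circ$ is a torus. Each connected
component of $A$ has the form $\{c\}\times A'$, and $\widetilde Y$ is the disjoint
union of the corresponding closed subsets
\begin{equation}\label{pieces}
Y_c(H_\ssc;a,b)\times A'.
\end{equation}
These are irreducible by Proposition \ref{sc}.

The fibers of the finite surjective map $\widetilde Y\to Y$ are the orbits of
$\nu^2$. This group permutes the subsets (\ref{pieces}) as it permutes the
components of $A$, on which $(c_1,c_2)$ acts as the translation by
\[
\delta(c_1,c_2):=\big(\partial(c_1,c_2),\,j(c_1)^{-1},\,j(c_2)^{-1}\big).
\]
So the images in $Y$ of the subsets (\ref{pieces}) are closed and irreducible, and
any two of them are equal or disjoint. This proves the first assertion of the
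theorem, and gives a bijection
\begin{equation}\label{pi0}
\pi_0(Y)\simeq A/A^\circ\delta(\nu^2).
\end{equation}

To compute this group we use hypercohomology, as in Borovoi's abelianization
\cite{Bv}. The cohomology of a $\Gamma$-module $N$ is that of the Koszul complex
$N\to N^2\xrightarrow{\partial}N$, whose first map is
$v\mapsto(v\,a(v)^{-1},v\,b(v)^{-1})$. In particular $H^2(\Gamma,N)=N_\Gamma$.
Apply this to the complex $[\nu\to R]$, placed in degrees $-1$ and $0$. In degree
$1$ of the total complex, the group of cocycles is $A$. The group of coboundaries
is generated by $\delta(\nu^2)$ and by the image of $R$, which lies in $A^\circ$.
As $A^\circ$ is divisible and of finite index in $A$, the group (\ref{pi0}) is the
quotient of $H^1(\Gamma,[\nu\to R])$ by its maximal divisible subgroup.

Let $T\subset H$ and $T_\ssc\subset H_\ssc$ be corresponding maximal tori, on which
$\Gamma$ acts through its action on the based root datum. The inclusion of
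$[\nu\to R]$ in $[T_\ssc\to T]$ is $\Gamma$-equivariant, because inner
automorphisms act trivially on centers. It is a quasi-isomorphism, because
$\ker j\subset\nu$, $T=R\,j(T_\ssc)$ and $R\cap j(T_\ssc)=j(\nu)$. Hence
$H^1(\Gamma,[\nu\to R])=H^1(K\otimes k^\times)$, where $K$ is the total Koszul
complex of $[X_*(T_\ssc)\to X_*(T)]$. Now $K$ is a bounded complex of free abelian
groups of finite rank, and $H^i(K)=H^i(\Gamma,\pi_1(H))$. The universal coefficient
theorem gives an exact sequence
\[
0\to H^1(\Gamma,\pi_1(H))\otimes k^\times\to H^1(\Gamma,[\nu\to R])\to
\Tor_1^\Z(\pi_1(H)_\Gamma,k^\times)\to0 .
\]
The left term is divisible and the right term is finite. So the right term is the
group (\ref{pi0}). \hfill$\Box$

\para{Proof of Theorem \ref{main}}
We apply \ref{proofdisc} with $(x_0,y_0)=(1,1)$. The action of $\Gamma$ is trivial,
so $A=\mu_G\times R^2$. The set $\cC(G)_z$ is the image of
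$X(G_\ssc,\mathrm{id},z^{-1})\times R^2$ under a finite map. By Theorem
\ref{twisted}, it is closed and irreducible of dimension
$\dim G_\ssc+d(z)+2\dim R$. These finitely many sets form a partition of $\cC(G)$.
Finally, by (A), every pair in $X(G_\ssc,\mathrm{id},1)^\rs$ lies in a maximal
torus. This gives the description of $\cC(G)_1$. \hfill$\Box$

\para{Proof of Corollary \ref{coro}}
By Theorem \ref{main}, the morphism $G\times T\times T\to\cC(G)$ given by
$(g,t,t')\mapsto(gtg^{-1},gt'g^{-1})$ is dominant. Both inequalities in ii) are
closed conditions on $(x,y)$, and they hold on the image of this morphism. This
proves ii).

Dominance also provides a $k((\varpi))$-point $(g,t,t')$ whose image extends to a
$k[[\varpi]]$-point of $\cC(G)$ specializing to $(x,y)$. The schematic closure of
the torus $gTg^{-1}$ in $G_{k[[\varpi]]}$ is a flat commutative closed subgroup
scheme. Its special fiber has dimension $r$ and contains $x$ and $y$, whence i).

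In iii), the identity component of the centralizer of $\{x,y\}$ is defined over
$\F_q$, and it has dimension at least $r$ by i). The order formulas for unipotent
and reductive groups show that a connected linear group of dimension $e$ over
$\F_q$ has at least $(q-1)^e$ rational points. \hfill$\Box$

\subsection{Lifts}

From now on $p>0$. If $\cT$ is a split torus, the Teichm\"uller map
$k^\times\to\cO^\times$ gives a section $t\mapsto[t]$ of $\cT(\cO)\to\cT(k)$. It is
multiplicative and commutes with all homomorphisms of split tori. We use roman
letters for special fibers, and we recall that every $k$-point of a smooth
$\cO$-scheme lifts.

\para{Passing to a centralizer over $\Ob$}\label{redlift}
Fix $\epsilon=\pm1$. For a split connected reductive $\cO$-group $\cG$ and an
automorphism $\theta$ of $\cG_{\Ob}$, we consider the statement
\begin{center}
$\mathcal L(\cG,\theta)$: every solution of $y\theta(x)y^{-1}=x^\epsilon$ in
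$\cG(k)$ lifts to a solution in $\cG(\Ob)$.
\end{center}

\begin{lem}
Suppose that $\theta$ preserves a split maximal torus $\cT$ of $\cG$. Let $(x,y)$
be a solution in $G$, put $M=C_G(x_s)^\circ$, and let $\cM_\ssc$ be the Chevalley
group scheme with special fiber $M_\ssc$. If $\mathcal L(\cM_\ssc,\tau)$ holds for
all $\tau$, then $(x,y)$ lifts to a solution in $\cG(\Ob)$.
\end{lem}

\begin{proof}
Replacing $(x,y)$ by some $(gxg^{-1},gy\theta(g)^{-1})$, we may assume that
$s:=x_s$ lies in $T$. The set $\Phi_s$ of roots that are trivial on $s$ is closed
and symmetric. So there is a unique smooth subgroup $\cM\subset\cG$ with connected
fibers that contains $\cT$ and has $\Phi_s$ as its set of roots, and it is split
reductive \cite[XXII, 5.4.7 and 5.10.1]{SGA}. Its special fiber is $M$, and we have
a homomorphism $j:\cM_\ssc\to\cM$. The roots in $\Phi_s$ are trivial on $[s]$, so
$[s]$ is central in $\cM$.

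The automorphism $\Int(y)\circ\theta$ of $G$ takes $s$ to $s^\epsilon$ and $x_u$ to
$x_u^\epsilon$. It therefore preserves $M$, and $yTy^{-1}$ is a maximal torus of
$M$. Hence we can write $y=j(h)\dot w$ with $h\in M_\ssc$ and $\dot w\in N_G(T)$.
Lift $\dot w$ to an element $\tilde w\in N_\cG(\cT)(\cO)$, and put
$\tau:=\Int(\tilde w)\circ\theta$. Then $\tau$ preserves $\cT$ and
$\tau(s)=s^\epsilon$. It follows that $\tau([s])=[s]^\epsilon$, and that $\tau$
preserves $\Phi_s$. So $\tau$ induces automorphisms of $\cM$ and $\cM_\ssc$ over
$\Ob$.

Let $u\in M_\ssc$ be the unipotent element above $x_u$. The elements
$h\tau(u)h^{-1}$ and $u^\epsilon$ are unipotent and have the same image in $M$, so
they are equal. By assumption, $(u,h)$ lifts to a pair $(\tilde u,\tilde h)$ in
$\cM_\ssc(\Ob)$ such that
$\tilde h\tau(\tilde u)\tilde h^{-1}=\tilde u^\epsilon$. Then
$\big([s]\,j(\tilde u),\ j(\tilde h)\,\tilde w\big)$ is a solution that lifts
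$(x,y)$.
\end{proof}

\para{The torus and the Klein bottle}\label{klein}
We can now repeat the induction of the previous subsections.

\begin{prop}
Statement $\mathcal L(\cH,\theta)$ holds for every split simply connected
semisimple group $\cH$ and every $\theta$.
\end{prop}

\begin{proof}
We argue by induction on $n=\dim H$. The automorphism $\theta$ is the product of an
element of $\cH_{\rm ad}(\Ob)$ and a pinned automorphism \cite[XXIV, 1.3]{SGA}. The
map $\cH(\Ob)\to\cH_{\rm ad}(\Ob)$ is onto, because $\cH\to\cH_{\rm ad}$ is finite
and surjective and $\Ob$ is a valuation ring with algebraically closed fraction
field. Translating $y$ as in (\ref{inner}), we may thus assume that $\theta$ is
pinned. The equation then defines a closed subscheme $\cX\subset\cH^2$ over $\cO$.

By Lemma \ref{flat} i), the $k$-points of $\cX$ that do not lift form an open
subset $U$ of $\cX_k$. By Lemma \ref{redlift} and the induction hypothesis, $x_s$
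is central at each point of $U$. So $\dim U\leq n$, by Lemma \ref{small}. Lemma
\ref{flat} ii) now says that all points of $U$ lift, which means that $U$ is empty.
\end{proof}

By Lemma \ref{redlift} again, $\mathcal L(\cG,\mathrm{id})$ holds for every split
connected reductive $\cG$. This is the lifting assertion of Theorem \ref{lift} for
the torus if $\epsilon=1$, and for the Klein bottle if $\epsilon=-1$.

\para{End of the proof of Theorem \ref{lift}}
The case of the sphere is trivial. For the remaining surfaces, $\Pi$ has a
presentation with $m\geq3$ generators and one relator $\mathsf w$, which is a
product of $m/2$ commutators or of $m$ squares.

Put $\cH=\cG_\ssc$ and $n=\dim H$, and let $R$ be the radical of $G$. Write the
images of the generators as $j(h_i)\rho_i$, with $h_i\in H$ and $\rho_i\in R$. Then
$c:=\mathsf w(h_1,\dots,h_m)$ is central in $H$, and
$j(c)\,\mathsf w(\rho_1,\dots,\rho_m)=1$. The Teichm\"uller lifts $[c]$ and
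$[\rho_i]$ satisfy the same relation. So it suffices to lift $(h_i)$ to a solution
of the equation $\mathsf w=[c]$. By Lemma \ref{flat} ii), this is possible as soon
as the fiber $\mathsf w^{-1}(c)\subset H^m$ has dimension at most $(m-1)n$.

We check this by counting points, as in \cite{LS2}. The element $c$ is defined over
a finite field. Let $\F_q$ contain that field, and put $H_q=\cH(\F_q)$. By the
formulas of Frobenius and Frobenius--Schur, the number of $\F_q$-points of
$\mathsf w^{-1}(c)$ is
\[
|H_q|^{m-1}\sum_{\psi}\iota_\psi\,\frac{\psi(c)}{\psi(1)^{m-1}}
\ \leq\ |H_q|^{m-1}\sum_\psi\frac1{\psi(1)} .
\]
Here $\psi$ runs over the irreducible complex characters of $H_q$, and $\iota_\psi$
is $1$ in the orientable case and the $m$-th power of the Frobenius--Schur
indicator otherwise. We claim that the last sum stays bounded as $q$ grows. It is
multiplicative over the simple factors of $H$. For a factor with Coxeter number
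$\mathsf h$, Theorem 1.1 of \cite{LS1} says that $\sum_\psi\psi(1)^{-t}$ tends to
$1$ whenever $t>2/\mathsf h$. This covers every factor except $\SL_2$. The group
$\SL_2(\F_q)$ has at most $q+4$ irreducible characters, and the non-trivial ones
have degree at least $(q-1)/2$. This proves the claim, and the Lang--Weil estimate
gives the required bound on the dimension.

Finally, taking $k=\overline{\F}_p$ for all $p$, we see that every closed point of
$\Hom(\Pi,\cG)$ lies in the closure of the fiber over $\mathbb Q$. Closed points
are dense in a scheme of finite type over $\Z$, so this fiber is dense.
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in
Math. 126, Springer, 1991.

\bibitem{BFM} A. Borel, R. Friedman and J. W. Morgan, Almost commuting elements in
compact Lie groups, \emph{Mem. Amer. Math. Soc.} 157 (2002), no. 747.

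\bibitem{Bv} M. Borovoi, Abelian Galois cohomology of reductive groups,
\emph{Mem. Amer. Math. Soc.} 132 (1998), no. 626.

\bibitem{CDF} A. Conti, C. Demarche and M. Florence, Lifting Galois
representations via Kummer flags, arXiv:2403.08888.

\bibitem{Dat} J.-F. Dat, A functoriality principle for blocks of $p$-adic linear
groups, in \emph{Around Langlands correspondences}, Contemp. Math. 691, Amer.
Math. Soc., 2017.

\bibitem{DHKM} J.-F. Dat, D. Helm, R. Kurinczuk and G. Moss, Moduli of Langlands
parameters, arXiv:2009.06708.

\bibitem{SGA} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes (SGA 3),
III}, Lecture Notes in Math. 153, Springer, 1970.

\bibitem{FGS} J. Fulman, R. M. Guralnick and R. Stong, Enumerating orbits of finite
classical groups on their Lie algebras, arXiv:2611.22082.

\bibitem{Ge} M. Gerstenhaber, On dominance and varieties of commuting matrices,
\emph{Ann. of Math.} 73 (1961), 324--348.

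\bibitem{GG} R. Goddard and S. M. Goodwin, On commuting varieties of parabolic
subalgebras, arXiv:1606.02262.

\bibitem{EGA} A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV,
troisi\`eme partie, \emph{Publ. Math. IH\'ES} 28 (1966).

\bibitem{Le} P. Levy, Commuting varieties of Lie algebras over fields of prime
characteristic, \emph{J. Algebra} 250 (2002), 473--484.

\bibitem{Li} J. Li, The space of surface group representations,
\emph{Manuscripta Math.} 78 (1993), 223--243.

\bibitem{LS1} M. W. Liebeck and A. Shalev, Character degrees and random walks in
finite groups of Lie type, \emph{Proc. London Math. Soc.} 90 (2005), 61--86.

\bibitem{LS2} M. W. Liebeck and A. Shalev, Fuchsian groups, finite simple groups
and representation varieties, \emph{Invent. Math.} 159 (2005), 317--367.

\bibitem{Lu} G. Lusztig, On the finiteness of the number of unipotent classes,
\emph{Invent. Math.} 34 (1976), 201--213.

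\bibitem{MT} T. S. Motzkin and O. Taussky, Pairs of matrices with property L. II,
\emph{Trans. Amer. Math. Soc.} 80 (1955), 387--401.

\bibitem{Ri} R. W. Richardson, Commuting varieties of semisimple Lie algebras and
algebraic groups, \emph{Compositio Math.} 38 (1979), 311--327.

\bibitem{Ro} V. Roman, Commuting varieties in bad characteristic,
arXiv:2602.02935.

\bibitem{RG} V. Roman and R. M. Guralnick, The variety of nilpotent pairs $(A,B)$
with $[A,B]=\lambda I$, arXiv:2508.20199.

\bibitem{SY} J. Sempliner and X. Yang, On the normality of the commuting scheme,
arXiv:2609.27360.

\bibitem{Sp} T. A. Springer, Some arithmetical results on semi-simple Lie algebras,
\emph{Publ. Math. IH\'ES} 30 (1966), 115--141.

\bibitem{St1} R. Steinberg, Regular elements of semisimple algebraic groups,
\emph{Publ. Math. IH\'ES} 25 (1965), 49--80.

\bibitem{St2} R. Steinberg, Endomorphisms of linear algebraic groups,
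\emph{Mem. Amer. Math. Soc.} 80 (1968).

\end{thebibliography}
\end{document}
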